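\documentclass[11pt,a4paper,twoside,reqno]{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cf}{{\it cf.}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Mixed curvature bounds on tori]{Mixed sectional-Ricci curvature bounds on tori: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloeckner and Sabourau stated that a torus of bounded diameter cannot have both almost nonpositive sectional curvature and sufficiently negative Ricci curvature.
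Their argument uses an injectivity radius bound on the universal cover which does not follow from their hypotheses.
Assuming a weaker bound of this kind, we prove the obstruction in one page, with better constants and for every nontrivial abelian fundamental group.
Without it, the statement is false: every closed orientable $3$-manifold, the $3$-torus included, has metrics of bounded diameter with $\Ric<-\frac12$ and $K<\varepsilon$, for arbitrarily small $\varepsilon>0$.
\end{abstract}

\maketitle

\section{Introduction}

How much an upper curvature bound says about topology depends on the curvature being bounded, and on whether a small error is allowed.
Three known results illustrate this:
\begin{enumerate}
\item a closed manifold with $K\le0$ and $\Ric<0$ has a centerless fundamental group, and so is not a torus, \cf~\cite{Fr66,LY72};
\item the condition $\Ric<0$ alone can be met on every closed manifold of dimension three, \cf~\cite{GY86,Br89}, or higher, \cf~\cite{Lo94};
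\item for every $\varepsilon>0$, the condition $K\cdot\diam^2\le\varepsilon$ alone can be met on the $3$-sphere, \cf~\cite{Gr78,BG88}, and on every closed orientable $3$-manifold, \cf~\cite{Ba87}.
\end{enumerate}

B.~Kloeckner and S.~Sabourau asked what happens when the last two conditions are imposed together.
Their main theorem \cite[Theorems~1.1 and~5.9]{KS} asserts that no Riemannian torus, or generalized torus, $M$ of dimension $n\ge3$ satisfies
\begin{equation}\label{eq:mixed}
K_M\cdot(\diam M)^2\le\varepsilon
\quad\mbox{and}\quad
\Ric_M\cdot(\diam M)^2\le-(n-1)\Lambda_n\,\varepsilon
\end{equation}
with $0<\varepsilon<\varepsilon_n$, where $\varepsilon_n=2^{-6n^2-7n}$ and $\Lambda_n=3000\,n^5$.

\medskip

\emph{We do not prove this statement as it stands, because it is false.}
One gap in its proof, in the construction of finite covers, was found by C.~Rudd and is described by S.~Zamora~\cite{Za25}.
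There is a second one.
The proof of \cite[Proposition~5.7]{KS} infers from $K\le\rho$ that the exponential maps of a complete simply connected manifold are injective up to the radius $\pi/(2\sqrt\rho)$.
The Rauch theorem only makes them immersions, as the spheres in (3) show.
In the setting of~\eqref{eq:mixed}, this step amounts to assuming that the universal cover $\tilde M$ has injectivity radius at least $\frac{\pi}{2\cdot6^n\sqrt\varepsilon}\diam M$, which is far more than $4\diam M$.
Once this assumption is stated, the obstruction has a short proof.

\begin{theorem}\label{theo:main}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge3$, with nontrivial abelian fundamental group, such that $\inj(\tilde M)>4\diam M$.
If $K_M\cdot(\diam M)^2\le\varepsilon$ with $0<\varepsilon\le\frac1{26}$, then some unit vector~$u$ satisfies
\[
\Ric_M(u,u)\cdot(\diam M)^2\ge-26\,(n-1)(n-2)\,\varepsilon^2.
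\]
In particular, \eqref{eq:mixed} cannot hold with $\varepsilon<\frac1{26n}$ and $\Lambda_n\ge1$.
\end{theorem}

This covers all the generalized tori and all the values of $\varepsilon$ considered in~\cite{KS}, under the injectivity hypothesis.
The proof needs no finite cover, stable norm or volume comparison.
We look at a point where the displacement of one deck transformation is maximal, and apply the second variation formula.
This idea goes back to T.~Frankel~\cite{Fr66} when $K\le0$.
We allow some positive curvature by means of the Riccati equation, in the spirit of B.~Kloeckner and G.~Kuperberg~\cite{KK15}.

\medskip

Our second result shows that the injectivity hypothesis cannot be removed, whatever the constants.

\begin{theorem}\label{theo:counter}
For every closed connected orientable $3$-manifold~$M$, there is a constant~$C$ such that, for every $\varepsilon>0$, some smooth metric on~$M$ satisfies
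\[
K_M<\varepsilon,\qquad \Ric_M<-\tfrac12,\qquad C^{-1}\le\diam M\le C.
\]
Consequently, if $n$ is a multiple of~$3$ and $\varepsilon_n,\Lambda_n$ are any positive numbers, then $\T^n$ has a metric satisfying~\eqref{eq:mixed} for some $\varepsilon\in(0,\varepsilon_n)$.
\end{theorem}

We do not settle the original statement in dimensions not divisible by~$3$.

\medskip

Theorem~\ref{theo:counter} strengthens the theorem of C.~Bavard~\cite{Ba87}, who built on the example of M.~Gromov, P.~Buser and D.~Gromoll~\cite{Gr78,BG88}.
We owe to that example the idea of reducing the diameter by surgeries which preserve the topology.
Changing the topology along geodesics while keeping $\Ric<0$ is the method of L.~Z.~Gao and S.-T.~Yau~\cite{GY86} and of R.~Brooks~\cite{Br89}.
No result of these papers is used below.

The metric is obtained by filling the cusp of a hyperbolic knot complement.
The difficulty is that we close up solid tori with hemispheres of radius at least $\varepsilon^{-1/2}$, and these are large.
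We first place such hemispheres in~$S^3$ so that an unknotted geodesic passes near all of their points.
The exterior of this geodesic is a solid torus which stays close to its boundary.
Two copies of it, glued with a twist of high order, fill the cusp.

\section{Displacement and Ricci curvature}

This section contains the whole proof of Theorem~\ref{theo:main} and is independent of the rest of the article.

\medskip

Along a unit speed geodesic $\gamma:[0,L]\to\tilde M$, denote by $\mathcal R=R(\cdot,\gamma')\gamma'$ the curvature operator on~$\gamma'^\perp$.
The index form of a normal field~$Y$ is
\[
I(Y)=\int_0^L\big(|Y'|^2-\langle\mathcal RY,Y\rangle\big)\,dt .
\]

\begin{lemma}\label{lem:index}
Suppose that $L\le4$, $K\le\varepsilon\le\frac1{26}$ and $\Ric<-26(n-1)(n-2)\varepsilon^2$.
Then there is a vector $w\perp\gamma'(L)$ such that $I(Y)>0$ for every normal field~$Y$ with $Y(L)=w$.
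\end{lemma}

\begin{proof}
Let $U(t)$ be the symmetric operator on~$\gamma'^\perp$ defined by
\[
U'+U^2+\mathcal R=0,\qquad U(0)=0.
\]
Its least eigenvalue~$\lambda$ is locally Lipschitz and satisfies $\lambda'\ge-\lambda^2-\varepsilon$ almost everywhere.
Hence $U\ge-\tau$, where $\tau=\sqrt\varepsilon\tan(4\sqrt\varepsilon)$.
As $U'\le-\mathcal R$ bounds $U$ from above, $U$ exists on all of~$[0,L]$.
Since $4\sqrt\varepsilon<\frac\pi4$ and $\tan x\le\frac4\pi x$ on $[0,\frac\pi4]$, we have $\tau^2\le26\,\varepsilon^2$.

At any time when $\Tr U=0$, the nonnegative operator $U+\tau$ has trace $(n-1)\tau$, so
\[
\Tr(U^2)+(n-1)\tau^2=\Tr\big((U+\tau)^2\big)\le(n-1)^2\tau^2 .
\]
At such a time, therefore,
\[
(\Tr U)'=-\Tr(U^2)-\Ric(\gamma',\gamma')\ge-(n-1)(n-2)\tau^2-\Ric(\gamma',\gamma')>0.
\]
It follows that $\Tr U>0$ on $(0,L]$.
Choose $w$ with $\langle U(L)w,w\rangle>0$.
The Riccati equation gives
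\[
|Y'|^2-\langle\mathcal RY,Y\rangle=|Y'-UY|^2+\langle UY,Y\rangle',
\]
and integrating yields $I(Y)\ge\langle U(L)w,w\rangle>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Normalize $\diam M=1$ and suppose that the conclusion fails.
Fix $x_0\in\tilde M$.
The group $\pi_1(M)$ is generated by the elements moving $x_0$ by at most~$2$; let $\sigma$ be a nontrivial one.
As $\pi_1(M)$ is abelian, the function $\delta(x)=d(x,\sigma x)$ is $\pi_1(M)$-invariant.
Thus $0<\delta\le4$, and $\delta$ attains its maximum~$L$ at some point~$p$.

Let $\gamma$ be the minimizing geodesic from $p$ to~$\sigma p$, and let $w$ be given by Lemma~\ref{lem:index}.
Put $p_s=\exp_p(s\,d\sigma^{-1}w)$, so that $\sigma p_s=\exp_{\sigma p}(sw)$.
Since $L<\inj(\tilde M)$, the minimizing geodesics from $p_s$ to $\sigma p_s$ form a smooth variation of~$\gamma$.
The normal part~$Y$ of the variation field satisfies $Y(L)=w$.
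Both endpoints move along geodesics, so the second variation formula has no boundary term:
\[
\frac{d^2}{ds^2}\Big|_{s=0}\delta(p_s)=I(Y)>0 .
\]
This contradicts the maximality of~$\delta(p)$.
\end{proof}

\section{Tubes and collars}

We now turn to Theorem~\ref{theo:counter}, starting with four ways of modifying a metric in dimension three.

\medskip

Fix $\varepsilon\in(0,\frac14]$.
A metric is \emph{admissible} if $K<\varepsilon$ and $\Ric<-\frac12$.
For a given inner product, this is an open convex condition on the curvature tensor.
A quantity is \emph{bounded} if it has a bound independent of~$\varepsilon$.
A change of metric is \emph{small} if its bi-Lipschitz constant can be taken arbitrarily close to~$1$.

For any lattice $\Gamma\subset\R^2$, consider on the product of an interval with $\R^2/\Gamma$ the metric
\begin{equation}\label{eq:warp}
dr^2+f(r)^2d\theta^2+h(r)^2dt^2 .
\end{equation}
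It is invariant under $(\theta,t)\mapsto(-\theta,-t)$.
Its curvature operator is diagonal, with eigenvalues
\begin{equation}\label{eq:curv}
-\frac{f''}f,\qquad-\frac{h''}h,\qquad-\frac{f'h'}{fh}.
\end{equation}
The Ricci eigenvalues are the sums of two of these.
So the metric is admissible if two of the numbers~\eqref{eq:curv} are less than $-\frac34$ and the remaining one is less than~$\varepsilon$.

\begin{definition}
A \emph{tube} is a metric~\eqref{eq:warp} with $f=\sinh r$, $h=\cosh r$ and $0<r\le\rho_0\le1$.
It has curvature~$-1$.
If $(\Theta,0)$ is a primitive vector of~$\Gamma$, with $\Theta>0$, its completion contains a core circle with \emph{cone angle}~$\Theta$.
On a tube, $\chi(r)$ denotes a smooth function with values in $[0,1]$, equal to $1$ for $r\le\rho_0/3$ and to $0$ for $r\ge2\rho_0/3$.

The \emph{collar model} is $\R^3$ with the metric $dy^2+\cosh^2y\,(dx^2+dt^2)$.
Its curvatures~\eqref{eq:curv} are $-1$, $-1$ and $-\tanh^2y$, so it is admissible.
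A boundary torus is \emph{standard} if it has a neighborhood isometric to a region $\{0\le y<y_0\}$ of this model, divided by a lattice of translations in~$(x,t)$.
\end{definition}

\begin{lemma}\label{lem:corner}
Let $f,h$ be positive, continuous and nondecreasing near~$r_0$, and smooth up to $r_0$ on each side, with $f'(r_0^-)\le f'(r_0^+)$ and $h'(r_0^-)\le h'(r_0^+)$.
Suppose that two of the functions~\eqref{eq:curv} have both one-sided limits at most~$-1$ at~$r_0$, and that the remaining one has both limits less than~$\varepsilon$.
Then a small change of $f$ and~$h$, supported arbitrarily near~$r_0$, makes the metric smooth and admissible near~$r_0$.
\end{lemma}

\begin{proof}
Take a short interval~$J$ centered at~$r_0$.
Let $f_\delta,h_\delta$ be the convolutions of $f,h$ with a nonnegative mollifier of width $\delta\ll|J|$.
The jump of $f'$ contributes a nonnegative Dirac mass to~$f''$.
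So on the middle half of~$J$ we have $f_\delta''\ge\inf_Jf''$ and $f_\delta'\ge\inf_Jf'\ge0$, and likewise for~$h$.
Hence each of the curvatures~\eqref{eq:curv} of $(f_\delta,h_\delta)$ is at most the larger of the two corresponding one-sided limits, up to an error tending to zero with~$|J|$.
Away from~$r_0$, the convolutions converge in~$C^2$ as $\delta\to0$, so a fixed cutoff joins them to $f$ and~$h$.
\end{proof}

The next lemma is a case of local flexibility, \cf~\cite{BH22}.
We include the usual proof by a logarithmic cutoff.

\begin{lemma}\label{lem:straight}
Let $\gamma$ be a simple closed geodesic in an admissible orientable $3$-manifold, or the $t$-axis of the collar model.
A small change, supported arbitrarily near~$\gamma$, produces an admissible metric equal to $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dt^2$ near~$\gamma$, in polar Fermi coordinates.
The change is invariant under the isometries preserving~$\gamma$.
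\end{lemma}

\begin{proof}
Let $g$ be the given metric and $g_1$ the hyperbolic metric of the statement, the angle $\theta$ being measured from a parallel normal frame.
In Cartesian Fermi coordinates, both are Euclidean to first order along~$\gamma$.
Thus $g_1-g=O(r^2)$ and $\partial(g_1-g)=O(r)$.

Fix a smooth function $\psi_0:\R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\psi=\psi_0(\log r/\log\delta)$ for small $\delta>0$.
Then $\psi=0$ for $r\ge\delta$, $\psi=1$ for $r\le\delta^2$, and
\[
r\,|\partial\psi|+r^2|\partial^2\psi|=O(1/|\log\delta|).
\]
At a point with $r\le\delta$, the $2$-jet of $g+\psi\,(g_1-g)$ therefore differs by $o(1)$, as $\delta\to0$, from a convex combination of the $2$-jets of $g$ and~$g_1$ at the nearest point of~$\gamma$.
When the $1$-jet is fixed, curvature is affine in the second derivatives.
So these combinations form a compact set of admissible jets, and the new metric is admissible for $\delta$ small.
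In the collar model, uniformity comes from the invariance in~$t$.
The construction depends only on $g$, $\gamma$, $\psi_0$ and~$\delta$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:cone}
A tube with cone angle $\Theta>2\pi$ can be modified, away from its outer boundary, into a smooth admissible solid torus.
Lengths increase at most by a factor arbitrarily close to~$1$.
\end{lemma}

\begin{proof}
Keep $h=\cosh r$.
For small $\alpha>0$, replace $\sinh r$ by
\[
f=\max\Big\{\sinh\big(r-\alpha\chi(r)\big),\ \frac{2\pi}\Theta\sinh r\Big\}\le\sinh r .
\]
On $[\rho_0/3,\rho_0]$, this perturbation tends to zero in~$C^2$ with~$\alpha$, so it is admissible.
On $(0,\rho_0/3]$, the first two curvatures~\eqref{eq:curv} equal $-1$ and the third is negative, except at one corner, where Lemma~\ref{lem:corner} applies.
Near the core, the metric is hyperbolic with cone angle~$2\pi$.
\end{proof}

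Let $X$ be a compact orientable $3$-manifold, bounded by a torus, whose interior has a complete metric of finite volume and constant curvature~$-4$.
Write a cusp neighborhood as $(-\infty,2)\times\R^2/\Gamma$ with metric $dy^2+e^{4(y-1)}g_X$, where $g_X$ is translation invariant.
We identify $X$ with the complement of $\{y<0\}$.

\begin{lemma}\label{lem:cusp}
For every translation invariant metric $g_0\le\frac14g_X$, there is an admissible metric on~$X$ with standard boundary $(\R^2/\Gamma,g_0)$.
It differs from the hyperbolic metric only on $\{y<\frac32\}$, where it has the form~\eqref{eq:warp}.
Its diameter has a bound depending only on $X$ and~$g_X$.
\end{lemma}

\begin{proof}
Choose linear coordinates in which $g_X=dx^2+dt^2$ and $g_0=f_0^2dx^2+h_0^2dt^2$, with $0<f_0,h_0\le\frac12$.
On $0\le y\le1$, use the metric $dy^2+f^2dx^2+h^2dt^2$, where
\[
f=\max\Big\{f_0\cosh y,\ \frac{\sinh y}{\sinh1}\Big\},\qquad
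h=\max\Big\{h_0\cosh y,\ \frac{\sinh y}{\sinh1}\Big\}.
\]
Away from the corners, the curvatures~\eqref{eq:curv} are $-1$, $-1$ and a nonpositive number.
Since $\frac12\cosh1<1$, we have $f(1)=h(1)=1$ and $f'(1^-)=h'(1^-)=\coth1<2$.
So Lemma~\ref{lem:corner} applies at each corner, including the junction with the hyperbolic metric at $y=1$.
Before smoothing, every point is within distance~$1$ of the fixed compact manifold $X\setminus\{y<1\}$.
This bounds the diameter.
\end{proof}

\section{Involutions and solid tori}

In this section, we build an admissible solid torus which lies within bounded distance of its boundary.

\medskip

We use two classical facts.
First, the complement of the figure-eight knot is hyperbolic of finite volume, \cf~\cite{Th82}.
The knot is invertible, so Mostow--Prasad rigidity~\cite{Pr73} provides an isometry~$\iota$ of the complement acting by $-1$ on the homology of the cusp.
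For a suitable origin, $\iota$ acts on the cusp by $(y,v)\mapsto(y,-v)$, and hence is an orientation preserving involution.
Second, by the theorems of Smith and Waldhausen~\cite{Wa69}, the fixed set of a nontrivial smooth orientation preserving involution of~$S^3$ is either empty or an unknotted circle.

\begin{proposition}\label{prop:sphere}
There is an admissible metric on~$S^3$ with an unknotted simple closed geodesic~$\gamma$ such that every point is at bounded distance from~$\gamma$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cusp} to the exterior of the figure-eight knot.
Choose $g_0$ so that the meridian and the longitude are $\mu=(2b,0)$ and $\lambda=(0,b)$ in orthonormal coordinates $(x,t)$, where $b\le1$ is small and independent of~$\varepsilon$.
The resulting metric is $\iota$-invariant and has bounded diameter.

\medskip
\noindent\emph{Folding.}
Glue the boundary to itself by $(x,t)\sim(-x,t)$.
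As the boundary is standard, the metric is smooth and admissible outside the two circles $c_0=\{x=0\}$ and $c_1=\{x=b\}$.
Near~$c_i$, it is the quotient of the collar model by the half-turn about the $t$-axis and the translation $t\mapsto t+b$.
By Lemma~\ref{lem:straight}, we can make a neighborhood of each~$c_i$ into a tube, with lattice generated by $\mu_i=(\pi,0)$ and $\lambda=(0,b)$.
The involution~$\iota$ remains an isometry, and acts on each tube by $(\theta,t)\mapsto(-\theta,-t)$.

The folded collar, with the two tubes removed, is the product of a pair of pants with the $t$-circle.
Orient the angles~$\theta$ so that $\mu=\mu_0+\mu_1$ in its homology.
Given an integer $q\ge1$, refill the two tubes along the slopes
\[
\mu_0+q\lambda\qquad\mbox{and}\qquad\mu_1-q\lambda .
\]
Each slope meets the fiber~$\lambda$ once.
So the refilled collar is a circle bundle over a disc, that is, a solid torus.
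Its meridian is~$\mu$, the sum of the two slopes.
Thus, the closed manifold obtained is~$S^3$ for every~$q$.
We now carry out these fillings metrically.

\medskip
\noindent\emph{Twisting.}
Put $L=qb$.
In the tube with slope $\mu_i\pm q\lambda=(\pi,\pm L)$, replace the metric by
\[
dr^2+\sinh^2r\,\Big(d\theta\mp\frac\pi L\chi(r)\,dt\Big)^2+\cosh^2r\,dt^2 .
\]
On $[\rho_0/3,\rho_0]$, this perturbation tends to zero in~$C^2$ as $q\to\infty$.
For $r\le\rho_0/3$, the metric is again a tube, in the coordinates $\theta'=\theta\mp\pi t/L$ and~$t$.
In these coordinates the slope is $(0,\pm L)$.
Fix $q$ so large that the change is small and admissible, and that $(2\pi/L)^2<\varepsilon$.

\medskip
\noindent\emph{Filling.}
Choose $\rho<\rho_0/3$ with $L\sinh\rho<2\pi$.
Define $\beta\in(0,\frac\pi2)$ and $R$ by
\[
\frac{2\pi}L\cos\beta=\sinh\rho,\qquad\frac{2\pi R}L\sin\beta=\cosh\rho .
\]
Then $R>L/2\pi$, so $R^{-2}<\varepsilon$.
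Replace the region $\{r<\rho\}$ by the metric $du^2+f(u)^2d\theta'^2+h(u)^2dt^2$ on $0\le u\le R\beta$, with the same lattice, where
\[
f(u)=\sinh\rho\,\Big(\frac{\cos\beta}{\cos(u/R)}\Big)^{R^2},\qquad
h(u)=\frac{2\pi R}L\sin\frac uR .
\]
The function $f$ is even, $h$ is odd, and $L\,h'(0)=2\pi$.
So the metric closes up smoothly at $u=0$ into a solid torus with meridian $(0,L)$.
From $f'/f=R\tan(u/R)$ and $h'/h=R^{-1}\cot(u/R)$, we get
\[
-\frac{f''}f\le-1,\qquad-\frac{h''}h=\frac1{R^2}<\varepsilon,\qquad-\frac{f'h'}{fh}=-1 .
\]
At $u=R\beta$, we have $f=\sinh\rho$, $h=\cosh\rho$ and $h'=\sinh\rho$.
The relation $f'h'=fh$ then gives $f'=\cosh\rho$.
The junction with the tube is therefore~$C^1$, and Lemma~\ref{lem:corner} smooths it.
We obtain an admissible metric on~$S^3$.

\medskip
\noindent\emph{The geodesic.}
The involution~$\iota$ extends isometrically to both solid tori by $(u,\theta',t)\mapsto(u,-\theta',-t)$.
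It has a fixed point on every level set of~$u$.
Its fixed set~$\gamma$ is thus an unknotted circle, and it is a geodesic because $\iota$ is an isometry.

The two tori $\{r=\rho\}$ have bounded diameter: before the twist, they are rectangular with sides $\pi\sinh\rho$ and $b\cosh\rho$.
Since $f$ and $h$ increase, all the level sets of~$u$ have bounded diameter too.
So every point of the two solid tori is at bounded distance from~$\gamma$.
The complement of the solid tori also has bounded diameter.
Indeed, a path in the folded space can be rerouted along each torus $\{r=\rho\}$, between its first entry into the tube and its last exit.
This complement meets~$\gamma$, which finishes the proof.
\end{proof}

\begin{proposition}\label{prop:solid}
There are admissible solid tori~$W$ with standard boundary of arbitrarily small area, in which every point is at bounded distance from~$\partial W$.
The bound does not depend on the area.
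\end{proposition}

\begin{proof}
Using Lemma~\ref{lem:straight}, make a neighborhood of the geodesic~$\gamma$ of Proposition~\ref{prop:sphere} into a tube.
For small $\rho>0$, replace $\sinh r$ by
\[
f=\max\{\sinh r,\ \tanh\rho\,\cosh r\},
\]
and smooth the corner at $r=\rho$ by Lemma~\ref{lem:corner}.
The level $r=0$ is now a standard boundary torus, whose area $2\pi\tanh\rho\cdot\operatorname{length}(\gamma)$ tends to zero with~$\rho$.
The manifold~$W$ obtained is the exterior of an unknot, hence a solid torus.
A shortest path to~$\gamma$ is radial inside the tube, so it gives a path of the same length to~$\partial W$.
\end{proof}

\section{Dehn fillings of bounded diameter}

It remains to attach these solid tori to a cusp.
The meridian of~$W$ may be very long, whereas Lemma~\ref{lem:cusp} requires a small boundary torus.
We use two copies of~$W$, so that the long components of their meridians cancel.

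\begin{proof}[Proof of Theorem~\ref{theo:counter}]
By R.~Myers~\cite{My82} and Thurston's hyperbolization theorem, \cf~\cite{Th82}, the manifold~$M$ contains a knot whose complement is hyperbolic of finite volume.
Let $X$ be its exterior.
Fix a basis $(s,w)$ of $H_1(\partial X;\Z)$, where $s$ is the meridian of the knot.
Choose $\delta\in(0,1]$, independent of~$\varepsilon$, such that every translation invariant metric~$g_0$ with $|s|,|w|\le2\delta$ satisfies $g_0\le\frac14g_X$.

\medskip
\noindent\emph{The boundary tori.}
Take $W$ from Proposition~\ref{prop:solid}, with boundary area at most~$\delta^2/4$.
Complete the meridian~$m$ of~$W$ to a basis $(m,\phi)$ of the lattice of~$\partial W$.
Adding a multiple of $m$ to~$\phi$, we can assume that $\ell=|\phi|\ge1$.
Choose orthonormal coordinates $(x,t)$ with
\[
\phi=(0,\ell),\qquad m=(a,\eta),\qquad a>0 .
\]
Then $a\ell\le\delta^2/4$.
Let $W'$ be a second copy of~$W$ with the coordinate~$t$ reversed.
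Its lattice is generated by $\phi$ and its meridian $m'=(a,-\eta)$.

Put $k=\lceil\ell/\delta\rceil\le2\ell/\delta$.
Define a flat metric~$g_0$ on~$\partial X$ by setting, in orthonormal coordinates,
\[
s=(2ak,0),\qquad w=(2a,\ell/k).
\]
We have $|s|\le4a\ell/\delta\le\delta$ and $|w|\le2\delta$.
So Lemma~\ref{lem:cusp} gives $X$ an admissible metric of bounded diameter with standard boundary $(\partial X,g_0)$.
The lattice of~$\partial X$ is also generated by $w$ and $kw-s=(0,\ell)=\phi$.

\medskip
\noindent\emph{The gluing.}
The torus~$\partial X$ is the union of the annuli $A=\{0\le x\le a\}$ and $A'=\{a\le x\le2a\}$.
Glue $X$ to $W$ and~$W'$ by the maps
\[
A\to\partial W,\quad(x,t)\mapsto(x,t),\qquad\quad
A'\to\partial W',\quad(x,t)\mapsto(x-a,t-\eta).
\]
Each map sends the interior of the annulus isometrically onto the complement of a circle.
On the edges of the annuli, the gluing identifies
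\[
(0,t)\sim(a,t+\eta)\sim(2a,t)=(0,t-\ell/k).
\]
So the edges become a single circle~$c$.
Outside~$c$, the metric is smooth and admissible, since all three boundaries are standard.

Around~$c$, we meet four sectors in cyclic order: one in~$X$ along $x=0$, one in~$W$, one in~$X$ along $x=a$, and one in~$W'$.
Each is the half $\{y\ge0\}$ of a neighborhood of the $t$-axis in the collar model, modulo $t\mapsto t+\ell$.
After one turn, the coordinate $t$ is shifted by~$\ell/k$.
The change given by Lemma~\ref{lem:straight} in the collar model is invariant under translation in~$t$ and under reflection in each coordinate.
We can therefore make it in the four sectors at once.
A neighborhood of~$c$ becomes a tube with lattice generated by $(0,\ell)$ and $(4\pi,\pm\ell/k)$.
Its cone angle is~$4\pi k$, and Lemma~\ref{lem:cone} makes it smooth.
We obtain a closed admissible manifold~$N$.

\medskip
\noindent\emph{The topology.}
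Let $V\subset N$ be the union of $W$, $W'$ and the collar $\{0\le y\le1\}$ of~$X$.
The circles parallel to~$\phi$ fiber this collar.
As $\phi$ meets $m$ and $m'$ once, the fibration extends to trivial circle bundles $W$ and~$W'$ over discs.
Thus $V$ is Seifert fibered, and $c$ is the only possible exceptional fiber.
The base is obtained from an annulus by identifying two points of one boundary circle and capping the two resulting loops with discs.
This surface has one boundary component and Euler characteristic~$1$, so it is a disc.
Hence $V$ is a solid torus.

Since $s=k(m+m')$, the class~$s$ is represented on~$\partial X$ by the polygonal line from the origin with $2k$ steps, alternately $m$ and~$m'$.
In~$V$, each step becomes a meridian loop of $W$ or~$W'$.
So the primitive class~$s$ is null-homotopic in~$V$, and is its meridian.
Therefore $N$ is the Dehn filling of~$X$ along~$s$, which is diffeomorphic to~$M$.

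\medskip
\noindent\emph{The diameter.}
The piece~$X$ has bounded diameter, and every point of $W\cup W'$ is at bounded distance from it.
The changes near~$c$ increase lengths at most by a factor close to~$1$.
So $\diam N$ is bounded.
It is also bounded away from zero, since $N$ contains a fixed embedded hyperbolic ball from the unmodified part of~$X$.
This proves the first assertion.

\medskip
\noindent\emph{Tori.}
Let $n=3j$.
Take a metric on~$\T^3$ given by the first assertion, with $K<\kappa$ for a small $\kappa>0$.
The product of $j$ copies is a metric on~$\T^n$ with $K\le\kappa$, $\Ric<-\frac12$ and diameter $D\le C\sqrt j$.
Setting $\varepsilon=\kappa D^2$, we get
\[
K\cdot D^2\le\varepsilon\qquad\mbox{and}\qquad\Ric\cdot D^2\le-\frac{\varepsilon}{2\kappa}.
\]
If $\kappa<\varepsilon_n/(jC^2)$ and $\kappa<1/\big(2(n-1)\Lambda_n\big)$, then $\varepsilon<\varepsilon_n$ and \eqref{eq:mixed} holds.
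\end{proof}

\end{document}
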